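# Shear-Driven Alignment of Lyapunov Vectors and the Prediction of Intermittent Bursts

Claude

*Autonomous unpublished manuscript*

## Abstract

Intermittent systems interrupt long regular phases with chaotic bursts. Barone *et al.* (2025) found numerically that these regime changes correlate with the alignment of covariant Lyapunov vectors. We turn this correlation into theorems on the angle $\alpha$ between an unstable vector and the flow. We also identify a cause: shear, the dependence of the period on the amplitude. For type-I intermittency with nonzero shear, in any dimension, we prove
$$\lambda/2M\le\langle\sin\alpha\rangle\le Cp\log(e/p),$$
where $\lambda$ is the Lyapunov exponent, $M$ bounds the Jacobian, and $p$ is the fraction of time spent in bursts. No hyperbolicity or reinjection hypothesis is needed. We then derive the profile of the angle through each laminar phase. A fixed threshold on the angle gives only a bounded warning time. In contrast, at distance $\varepsilon$ from onset, a three-sample formula predicts the burst of order $\varepsilon^{-1/2}$ cycles ahead, with error $O(\log(1/\varepsilon))$. The alignment bound extends to types II and III under conditions on the reinjection. Asymptotic alignment with the flow is impossible in periodically forced systems, and whenever the exponent stays away from zero.

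> **Two nearby trajectories that linger near a weakly unstable oscillation usually turn at slightly different speeds. Their separation then becomes almost entirely a time lag, which points along the flow. We show that this simple effect forces Lyapunov vectors to align during laminar phases, however complicated the bursts are. The small part of the separation that is not a time lag follows a universal curve, from which the time of the next burst can be read.**

## I. Introduction

Pomeau and Manneville [1] classified intermittency by the way a limit cycle loses stability. Their theory and its successors mostly describe statistics, such as the mean length of the laminar phases. A different question is whether the tangent dynamics can signal an individual regime change.

Covariant Lyapunov vectors (CLVs) are natural candidates. Their alignment has been linked to large peaks [2], critical transitions [3], and synchronization episodes in on-off intermittency [4]. Barone *et al.* [5] reported such a correlation in five intermittent systems. In their main example, the Lorenz 63 model (L63) near a type-I transition, the leading CLV follows the flow in laminar phases and departs from it in bursts. This signal classified the regime correctly about 91% of the time at one parameter value. The evidence is numerical, and it leaves open when alignment must occur, how strong it is, and how much warning it gives.

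Two theoretical works are closest to ours. Weis *et al.* [6] showed that CLVs of periodic attractors can coalesce at bifurcations. We work on the chaotic side, where the stable cycle is gone and each burst resets the tangent vector. Consonni and Magri [7] explained CLV tangencies in fast–slow systems by adiabatic relaxation to instantaneous eigenvectors of the Jacobian. We need no adiabatic approximation, and we obtain error bounds that are uniform up to onset. Shear itself is a familiar source of chaos in forced oscillators [8].

We prove global results, on the mean alignment, and local ones, on each laminar phase. Table I summarizes the former. The paper is entirely analytical.

Section II describes the setting, and Sec. III develops the tangent-space estimates. Section IV treats the intermittency types in turn. Section V gives conclusions and limitations.

**Table I.** Bounds for an unstable CLV. Here $b$ is the shear, RPD is the reinjection probability density, and $p_H$ is defined in Sec. IV B.

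| Type | Conditions | $\langle\sin\alpha\rangle$ |
|---|---|---|
| I | $b\neq0$ | $\le Cp\log(e/p)$ |
| II | $b\ne0$, bounded planar RPD | $\le p_H+Cp$ |
| III | $b\ne0$, bounded RPD | $\le Cp\log^2(1/\varepsilon)$ |
| Any | none | $\ge\lambda/2M$ |
| Any | periodic forcing | $\ge 1/C$ |

## II. Intermittency near a marginal cycle: Setting and notation

Let $\dot{\mathbf z}=F(\mathbf z,\varepsilon)$ be a $C^\infty$ family of flows on $\mathbb R^N$. All trajectories considered lie in a fixed compact set on which $\|DF\|\le M$. At $\varepsilon=0$ there is a cycle $\Gamma$ whose nontrivial Floquet multipliers lie inside the unit circle, with the following exception:

- *Type I:* one multiplier equals $+1$.
- *Type II:* one conjugate pair lies on the circle, with no resonance of order at most four.
- *Type III:* one multiplier equals $-1$.

The bifurcation is nondegenerate and generically unfolded, and it is subcritical for types II and III. The intermittent side is $\varepsilon>0$.

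We use two standard results. First, near $\Gamma$ there are a center manifold and a flow-invariant strong stable foliation. On a small enough neighborhood, both have any prescribed finite smoothness, jointly with $\varepsilon$ [9, 10]. Take a Poincaré section made of leaves. The flow maps leaves to leaves, so the return map and return time take the form
$$(x,y)\mapsto\big(f(x),G(x,y)\big),\qquad G(x,0)=0,\qquad T=T(x).\tag{1}$$

Second, smooth changes of $x$ and $\varepsilon$ put $f$ in normal form [11]. For type I,
$$f(x)=x+\varepsilon+x^2+O(x^3),\qquad T'(x)=-b+O(|x|+\varepsilon).\tag{2}$$
For types II and III,
$$f(x)=e^{i\Omega}(1+\varepsilon+D|x|^2)\,x+O(|x|^4),\qquad T(x)=T_0+b|x|^2+O(|x|^3).\tag{3}$$
In type II, $x\in\mathbb C$ and $\operatorname{Re}D=1$. In type III, $x\in\mathbb R$, $\Omega=\pi$ and $D=1$. The coefficients in (3) depend smoothly on $\varepsilon$, and all remainders are Taylor remainders, so they may be differentiated.

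To obtain the form of $T$ in (3), slide the section along the flow by a time $h(x)$. This replaces $T$ by $T+h\circ f-h$. A polynomial $h$ then removes the linear terms, and in type II also $x^2$ and $\bar x^2$, since these terms are nonresonant.

We call $b$ the **shear**. Until Sec. IV C we make the generic assumption that $b\neq0$ at $\varepsilon=0$. In type I this says that the monodromy matrix of $\Gamma$ has a nontrivial Jordan block at $1$.

Choose a norm in $y$, a number $\kappa<1$, and a small box $B=\{|x|\le c,\ |y|\le c\}$ on which
$$\|G_y\|\le\kappa,\qquad \|G_x\|\le C|y|,\qquad \|Df^{-1}\|\le\kappa^{-1/2}.\tag{4}$$
We then take $\varepsilon$ small compared with $c^2$. Constants $C$, and those implicit in $O(\cdot)$ and $\asymp$, depend on the family, the box and $M$. They never depend on $\varepsilon$, the trajectory or the tangent vector.

A **laminar phase** is a maximal run of successive returns $(x_k,y_k)\in B$, $0\le k<l$, together with the orbit arcs that follow them. The burst begins at return $l$, and all remaining time counts as burst time. By (4), $|y_k|\le c\kappa^k$.

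Fix any ergodic invariant probability measure with burst fraction $p\in(0,1)$, and follow a typical trajectory. Let $\nu$ be the number of laminar phases per unit time. Write $\langle\cdot\rangle$ for time averages and $\mathbb E$ for averages over phases, taking upper limits where necessary. Return times are bounded below, and each phase is followed by at least one nonlaminar arc. Hence
$$\nu\le Cp,\qquad \nu\,\mathbb E[l]\le C.\tag{5}$$
Intermittency corresponds to $p\to0$. In the classical type-I picture, $p\asymp\sqrt\varepsilon$ [1].

## III. Lyapunov vectors during a laminar phase

Let $v(t)$ solve the tangent linear model $\dot v=DF\,v$ and have Lyapunov exponent $\lambda>0$. This includes every unstable CLV. If the measure is chaotic, it also includes the forward solution from almost every initial vector, which can be computed in real time.

Let $\alpha\in[0,\pi/2]$ be the angle between the lines spanned by $v$ and $F$, and set
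$$A=|v\wedge F|=|v||F|\sin\alpha .$$
Both $v$ and $F$ solve the tangent model, so $|d\log A/dt|\le2M$. By Oseledets' theorem [12], $F$ has exponent zero and angles between distinct Oseledets spaces are subexponential. Therefore $t^{-1}\log A\to\lambda$.

At the $k$th return, write $v_k=\sigma_kF+\xi_k\cdot\partial_x+\eta_k\cdot\partial_y$. The coefficient $\sigma_k$ is a time lag. Differentiating the return map gives
$$\sigma_{k+1}=\sigma_k-DT(x_k)\xi_k,\qquad \xi_{k+1}=Df(x_k)\xi_k,\qquad \eta_{k+1}=G_y\eta_k+G_x\xi_k.\tag{6}$$
The frame is uniformly nondegenerate, so
$$A_k\asymp|\xi_k|+|\eta_k|,\qquad \sin\alpha_k\asymp\frac{|\xi_k|+|\eta_k|}{|\sigma_k|+|\xi_k|+|\eta_k|}.\tag{7}$$

For each phase, define
$$R=\max_{0\le j,k\le l}\frac{|\xi_j|}{|\xi_k|},\qquad S=\sum_{k<l}\frac{|\xi_k|}{|\xi_k|+|\sigma_k|},$$
with $R=1$ and $S=0$ if $\xi\equiv0$. The **delay** $d$ is the first $k$ with $|\eta_k|\le|\xi_k|$, or $d=l$ if there is none.

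### A. Leaving the stable directions

A burst may send $v$ arbitrarily close to the strong stable directions, so an individual delay may be long. However, the area $A$ contracts during the delay, and a growing vector can afford this only rarely.

**Lemma 1.** *If $d<l$, then $|\eta_k|\le C\kappa^{(k-d)/2}|\xi_k|$ for $d\le k\le l$. Moreover,*
$$\nu\,\mathbb E[d]\le C\big(p+\nu\,\mathbb E[\log R]\big).\tag{8}$$

*Proof.* By (4) and (6), the ratio $s_k=|\eta_k|/|\xi_k|$ satisfies $s_{k+1}\le\kappa^{1/2}s_k+C\kappa^k$. Iterating from $s_d\le1$ gives the first claim.

For $k<d$ we have $|\xi_k|<|\eta_k|$. Hence $|\eta_{k+1}|\le\kappa(1+C\kappa^k)|\eta_k|$ and $|\xi_{k+1}|\le C|\eta_k|$. The product of the factors $1+C\kappa^k$ is bounded, so $A_d\le C\kappa^dA_0$. If $d<l$, the first claim gives $A_l\le C|\xi_l|\le CRA_d$. In all cases,
$$\log(A_l/A_0)\le C+\log R-d\log(1/\kappa).$$

Sum this over successive phases. During bursts, $\log A$ grows at rate at most $2M$. Divide by the elapsed time, and use $\lambda>0$ and $\nu\le Cp$ to obtain (8). ∎

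### B. Accumulating a time lag

Shear makes the time lag monotone. The lag can therefore cross the region where it is small only once.

**Lemma 2.** *Suppose that, in one phase, the increments $\sigma_{k+1}-\sigma_k$ have a fixed sign and modulus at least $\beta|\xi_k|>0$, where $0<\beta\le1$. Then $S\le4\beta^{-1}\log(1+lR)$.*

*Proof.* We may assume that $\sigma_k$ increases. Put $m=\min_k|\xi_k|$. The intervals $I_k=[\sigma_k,\sigma_k+\beta|\xi_k|]$ have disjoint interiors and total length at most $lRm$. For $s\in I_k$ we have $m+|s|\le2(|\xi_k|+|\sigma_k|)$. Thus
$$\frac\beta2 S\le\int_{\bigcup I_k}\frac{ds}{m+|s|}\le2\int_0^{lRm}\frac{ds}{m+s}=2\log(1+lR).\qquad∎$$

Between two laminar returns, the propagator changes $\sin\alpha$ by a bounded factor. By (7) and Lemma 1, a phase contributes at most $C(d+S)$ to $\int\sin\alpha\,dt$. Bursts contribute at most $p$ to the time average. Together with (8), this gives
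$$\langle\sin\alpha\rangle\le C\big(p+\nu\,\mathbb E[\log R+S]\big).\tag{9}$$

## IV. Results

### A. Type-I intermittency: Sheared saddle-node cycles

We first record discrete versions of the classical channel estimates [1]. Put
$$\omega=\sqrt\varepsilon,\qquad \rho=\sqrt{\varepsilon+x^2},\qquad g(x)=f(x)-x=\rho^2\,[1+O(\rho)].$$
The sequence $x_k$ increases, and it exits the box with $c<x_l\le2c$.

Since $|d\rho/dx|\le1$, we have $\rho=\rho_k[1+O(\rho_k)]$ on $[x_k,x_{k+1}]$. It follows that
$$\int_{x_k}^{x_{k+1}}\frac{dx}{\rho^2}=1+O(\rho_k),\qquad \Big|\frac1{\rho_{k+1}}-\frac1{\rho_k}\Big|\le C.\tag{10}$$
Summing the second relation, and comparing sums with integrals by means of the first, yields
$$\frac1{\rho_k}\le C(1+l-k),\qquad \sum_k\rho_k\le C\log\frac1\varepsilon,\qquad \#\{k:|x_k|\ge s\}\le\frac Cs.\tag{11}$$

Taylor's formula gives $g(x_{k+1})=f'(x_k)g(x_k)[1+O(g(x_k))]$. The sum of the $g(x_k)$ telescopes, so for $\xi\not\equiv0$,
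$$\frac{\xi_k}{g(x_k)}=\frac{\xi_j}{g(x_j)}\,e^{O(|x_k-x_j|)}.\tag{12}$$

#### 1. Global analysis: Alignment is forced

**Theorem 1.** *For type-I intermittency with $b\ne0$, every ergodic measure as in Sec. II and every tangent solution with exponent $\lambda>0$ satisfy*
$$\frac{\lambda}{2M}\le\langle\sin\alpha\rangle\le Cp\log\frac ep.\tag{13}$$

*Proof.* Equations (11) and (12) give $R\le C(1+l)^2$. If $\xi\not\equiv0$, then $\xi_k$ keeps its sign. On a small box, $T'$ also keeps its sign and $|T'|\ge|b|/2$. Lemma 2 therefore applies, and
$$\log R+S\le C\log(2+l).$$
By Jensen's inequality and (5),
$$\nu\,\mathbb E[\log(2+l)]\le\nu\log(2+C/\nu)\le Cp\log(e/p),$$
where we used that the middle expression increases with $\nu$. Equation (9) gives the upper bound.

For the lower bound, let $J$ be the symmetric part of $DF$. Let $\hat v$ and $\hat F$ be the unit vectors along $v$ and $F$. Then
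$$\frac{d}{dt}\log\frac{|v|}{|F|}=(\hat v-\hat F)\cdot J(\hat v+\hat F)\le2M\sin\alpha,\tag{14}$$
because $|\hat v-\hat F|\,|\hat v+\hat F|=2\sin\alpha$. The left side has time average $\lambda$. ∎

The bursts may contain tangencies, approach equilibria, or reinject the orbit anywhere in the box. If they produce stretching at a nonvanishing rate, so that $\lambda\ge p/C$, the two bounds agree up to the logarithm.

The theorem also constrains the attractor dimension. For L63 with the standard values $10$ and $8/3$ of the other parameters, the divergence is $-41/3$. A chaotic measure thus has Kaplan–Yorke dimension $d_{KY}=2+\lambda_1/(\lambda_1+41/3)$. If the transition satisfies our hypotheses, then
$$2<d_{KY}\le2+Cp\log(e/p).$$
The fit $d_{KY}\propto\varepsilon^{0.1}$ of Ref. [5] therefore cannot be the asymptotic law at onset.

#### 2. Local analysis: The angle through one laminar phase

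Consider a phase with $d<l$, and let $k_*$ minimize $|x_k|$. Rescale $v$ so that $\xi_{k_*}=g(x_{k_*})$, and define
$$K=\sigma_{k_*}-bx_{k_*},\qquad \zeta_k=\kappa^{(k-d)/2},\qquad \theta_k=\operatorname{arccot}(x_k/\omega)\in(0,\pi).$$
Let $a=|\partial_x\wedge F|$ and $\gamma=|F|^2/a$, both evaluated where $\Gamma$ meets the section.

**Theorem 2.** *For $d\le k\le l$,*
$$\cot\alpha_k=\gamma\,\frac{|K+bx_k|}{\varepsilon+x_k^2}\,[1+O(\rho_k+\zeta_k)]+O(1),\tag{15}$$
$$A_k=\frac{a\,\varepsilon}{\sin^2\theta_k}\,[1+O(\rho_k+\zeta_k)],\tag{16}$$
$$\theta_k=\omega(l-k)+O\big(\omega\log(1/\varepsilon)\big).\tag{17}$$

*Proof.* For $j$ between $k_*$ and $k$ we have $|x_j|\le|x_k|$. By (12), $\xi_j=(x_{j+1}-x_j)[1+O(\rho_k)]$ along this stretch. Summing the first equation of (6) gives, for all $0\le k\le l$,
$$\xi_k=\rho_k^2[1+O(\rho_k)],\qquad \sigma_k=K+bx_k+O(\rho_k^2).\tag{18}$$

For $k\ge d$, Lemma 1 gives $|y_k|+|\eta_k|/|\xi_k|\le C\zeta_k$. Hence $A_k\asymp\xi_k$, and more precisely $A_k=a\xi_k[1+O(\rho_k+\zeta_k)]$. Since $\rho_k=\omega/\sin\theta_k$, this is (16).

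Also $v_k\cdot F=\sigma_k|F|^2+O(\xi_k)$. Inserting (18) into $\cot\alpha=|v\cdot F|/A$ proves (15).

Finally, $d\theta/dx=-\omega/\rho^2$, so (10) gives
$$\theta_k-\theta_{k+1}=\omega[1+O(\rho_k)].\tag{19}$$
Summing, and using (11) and $\theta_l\le\omega/c$, proves (17). ∎

The earlier history affects the leading terms only through the single number $K$. For $|K|\asymp1$, the profile inside the narrow channel is
$$\alpha_k\simeq\frac{\varepsilon}{\gamma|K|\sin^2\theta_k}.$$
The angle there is of order $\varepsilon$, far below its mean, and by (17) it tracks the time remaining to the burst.

The same formulas hold on any other local section through $\Gamma$, with different $a$ and $\gamma$. Indeed, passing to that section only replaces $\partial_x,\partial_y$ by another smooth frame transverse to $F$.

#### 3. Local analysis: How early can the burst be predicted?

The simplest indicator raises an alarm when the angle exceeds a threshold.

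**Corollary 3.** *Let $0<\delta\le1$ and $d<l$.*

*(i) At most $d+C/\delta$ returns of the phase have $\alpha_k>\delta$.*

*(ii) We have $\alpha_k>\delta$ whenever $C(1+|K|)(1+l-k)^2<1/\delta$.*

*Proof.* Put $q_k=\sigma_k/\xi_k$. For $k\ge d$, Eq. (7) and Lemma 1 show that $\alpha_k>\delta$ implies $|q_k|\le Q$, where $Q=C/\delta\ge1$. Replacing $q$ by $-q$ if necessary, assume $b>0$. By (6),
$$q_{k+1}=\frac{q_k-T'(x_k)}{f'(x_k)},$$
with $-T'\ge b/2$, $|f'-1|\le3|x|$ and $0<f'\le2$.

The indices with $|x_k|\le b/(12Q)$ are consecutive. For such an index, $|q_k|\le Q$ implies $q_{k+1}\ge q_k+b/8$. The update is increasing in $q_k$, so once $q_k$ exceeds $Q$ it stays above $Q$ throughout this range. Thus at most $CQ$ of these indices have $|q_k|\le Q$. By (11), there are at most $CQ$ other indices. This proves (i).

For (ii), Eqs. (7), (11) and (18) give
$$\cot\alpha_k\le C(1+|q_k|)\le C(1+|K|)(1+l-k)^2.\qquad∎$$

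Equation (18) also gives $|K|\le C(1+|q_0|)$. So if the entry ratios $q_0$ are bounded, a small fixed threshold announces every burst. The rate of laminar returns under alarm is at most $Cp[\log(e/p)+1/\delta]$, which tends to zero with $p$.

However, once the delay is over, the alarm lasts at most $C/\delta$ cycles, however long the phase is. This is consistent with the essentially simultaneous signal seen in L63 [5]. A longer warning requires the shape of the curve.

Put $w_j=A_j^{-1/2}$. From three samples spaced $L$ returns apart, define
$$\hat\phi=\arccos\frac{w_k+w_{k-2L}}{2w_{k-L}},\qquad \hat n=\frac{L}{\hat\phi}\,\operatorname{arccot}\frac{w_{k-L}-w_k\cos\hat\phi}{w_k\sin\hat\phi}.\tag{20}$$
This is Prony's classical fit of a sinusoid, followed by extrapolation to its next zero. It uses only past and present values. It does not depend on the scale of $v$, and it contains no model parameter.

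**Theorem 4.** *Fix $\Delta\in(0,1)$ and let $\varepsilon$ be sufficiently small. Suppose that the three samples lie in one laminar phase, and that*
$$\omega L\ge\Delta,\qquad \rho_{k-2L},\,\rho_k\le\frac\omega\Delta,\qquad k-2L\ge d+\frac{\log(1/\varepsilon)}{\log(1/\kappa)}.$$
*Then*
$$|\hat n-(l-k)|\le C_\Delta\log(1/\varepsilon).\tag{21}$$
*If $|K|\ge C_\Delta\,\omega$, one may instead use the angles alone, with $w_j=(\cot\alpha_j)^{1/2}$. The error is then at most $C_\Delta[\log(1/\varepsilon)+1/|K|]$.*

*Proof.* In this proof, constants may depend on $\Delta$. Throughout the sampling window, $\rho_j\le\omega/\Delta$, $\sin\theta_j\ge\Delta$ and $\zeta_j\le\omega$.

Put $\phi=\omega L$. By (19), $\theta_{k-jL}=\theta_k+j\phi+O(\omega\phi)$ for $j=1,2$. Since these angles lie in $(0,\pi)$, we have $\phi\in[\Delta,2]$. By (16), there is $W>0$ such that
$$w_{k-jL}=W[\sin(\theta_k+j\phi)+O(\omega)],\qquad j=0,1,2.\tag{22}$$

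Without the error terms, the addition formulas show that the arccosine and arccotangent in (20) equal $\phi$ and $\theta_k$ exactly. Both are smooth functions of $w/W$ near the relevant compact set, because $\sin\phi$ and the three sines in (22) are bounded away from zero. With the error terms, they therefore equal $\phi+O(\omega)$ and $\theta_k+O(\omega)$. As $L=\phi/\omega$, we obtain $\hat n=\theta_k/\omega+O(1)$, and (17) gives (21).

For the second statement, (15) gives
$$\cot\alpha_j=\gamma|K|\varepsilon^{-1}\sin^2\theta_j\,[1+O(\omega+\omega/|K|)].$$
Thus (22) holds with error $O(\omega+\omega/|K|)$, and the same argument applies. ∎

A complete passage lasts about $\pi/\omega$ returns. If its delay is short, the forecast is available after a fraction $O(\Delta)$ of the passage, with relative error $O(\sqrt\varepsilon\log(1/\varepsilon))$.

Delays are indeed usually short when the mean burst duration $p/\nu$ is bounded. In that case, (8) and $R\le C/\varepsilon$ give $\mathbb E[d]\le C\log(1/\varepsilon)$. By Markov's inequality, $d\le\Delta/\omega$ in all but a fraction $O(\Delta^{-1}\sqrt\varepsilon\log(1/\varepsilon))$ of the phases.

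An observer who knows $\varepsilon$ and the start of a complete passage could also predict its end with a clock. Formula (20) requires neither.

### B. Type-II and type-III intermittency: Alignment without a Jordan block

These types were not examined numerically in Ref. [5]. Their critical multipliers are distinct from the flow multiplier $1$, so the Floquet vectors do not coalesce. Nevertheless, at amplitude $r=|x|$ the lag accumulates at a rate of order $r$. This exceeds the growth rate $\varepsilon+r^2$ whenever $\varepsilon\ll r\ll1$.

In type II, a perturbation tangent to the circles $|x|=\text{const}$ feels no shear to leading order. To account for this, put $u_k=\xi_k/x_k$. Fix $H\ge1+4|\operatorname{Im}D|$, and choose the box small in terms of $H$. Let $p_H$ be the fraction of time spent in phases that start outside the cone
$$|\operatorname{Im}u|\le H|\operatorname{Re}u|.\tag{23}$$
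In type III, $u$ is real and $p_H=0$. Constants may now depend on $H$.

**Theorem 5.** *For types II and III with $b\neq0$,*
$$\langle\sin\alpha\rangle\le p_H+Cp\;\mathbb E\Big[\frac{\log(1/r_0)}{\varepsilon+r_0}\Big],\qquad r_0=|x_0|.\tag{24}$$
*If $r_0$ has a density bounded uniformly in $\varepsilon$, the expectation is $O(\log^2(1/\varepsilon))$. In type II, if $x_0$ has a uniformly bounded planar density, it is $O(1)$.*

*Proof.* By (3), $r_k$ increases and $\log(r_{k+1}/r_k)\ge(\varepsilon+r_k^2)/2$. Therefore $\sum_{k<l}(\varepsilon+r_k^2)\le2\log(1/r_0)$. Since $\|Df^{\pm1}\|\le1+C(\varepsilon+r^2)$, every phase satisfies
$$l\le\frac{2\log(1/r_0)}{\varepsilon+r_0^2},\qquad \log R\le C\log(1/r_0).\tag{25}$$

Differentiating (3) and dividing by $f(x_k)$ gives
$$u_{k+1}=u_k+\frac{2Dr_k^2}{1+\varepsilon}\operatorname{Re}u_k+O(r_k^3|u_k|).$$
Suppose $u_k\neq0$ lies in the cone (23). On a small box, we then have
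$$\frac{\operatorname{Re}u_{k+1}}{\operatorname{Re}u_k}\ge1+r_k^2,\qquad |\operatorname{Im}u_{k+1}|\le H(1+r_k^2)|\operatorname{Re}u_k|.$$
So the cone is invariant, and $\operatorname{Re}u_k$ keeps its sign. In the cone, the increments
$$\sigma_{k+1}-\sigma_k=-2br_k^2\operatorname{Re}u_k+O(r_k^3|u_k|)$$
have a fixed sign and modulus at least $r_k|\xi_k|/C\ge r_0|\xi_k|/C$.

Lemma 2 and (25) now give $S\le Cr_0^{-1}\log(1/r_0)$. Also $S\le l\le2\varepsilon^{-1}\log(1/r_0)$. Hence
$$S\le\frac{C\log(1/r_0)}{\varepsilon+r_0}.$$
Repeat the derivation of (9), using only $\sin\alpha\le1$ in phases that start outside the cone. With $\nu\le Cp$, this proves (24). The last two claims follow by integrating against $dr_0$ and $r_0\,dr_0$, respectively. ∎

For type III with a bounded RPD, the mean angle thus vanishes at onset whenever $p$ decays as a power of $\varepsilon$.

### C. Crises, on-off intermittency and forced oscillators: Limits to alignment

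**Proposition 6.** *(i) For any flow and any ergodic measure not concentrated at an equilibrium, an unstable CLV satisfies $\langle\sin\alpha\rangle\ge\lambda/2M$.*

*(ii) For a periodically forced system $\dot{\mathbf X}=\mathbf V(\mathbf X,Z)$, $\dot Z=1$, every CLV with nonzero exponent satisfies*
$$|\cos\alpha|\le\frac{|\mathbf V|}{\sqrt{1+|\mathbf V|^2}}.\tag{26}$$

*Proof.* Equation (14) uses no assumption on the bifurcation, which proves (i).

For (ii), the $Z$ component of a tangent solution is constant. A CLV with nonzero exponent tends to zero in one time direction, so this component vanishes. The Cauchy–Schwarz inequality with $F=(\mathbf V,1)$ gives (26). ∎

Part (i) excludes asymptotic alignment with the flow whenever the exponent stays away from zero. This is the usual situation at a crisis between chaotic regimes, and for the leading CLV in on-off intermittency with a chaotic "off" state. It agrees with the finding of Ref. [5] that, in Lorenz 96, the CLVs respond to periodic intermissions rather than to crisis jumps.

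In a forced system the stroboscopic return time is constant, so $b=0$. Part (ii) shows that the mean angle then stays bounded below, however small $p$ is.

For the forced double well of Ref. [5], inequality (26) concerns exactly the two CLV pairs found to be informative there. It shows that both pairs must lose collinearity whenever the oscillator moves slowly in its phase plane. Such a signal need not reflect any change in stability.

## V. Conclusion

For type-I intermittency, we have proved that shear forces unstable Lyapunov vectors to align with the flow. The result holds in any dimension and for arbitrary bursts, and the bound is sharp up to a logarithm when $\lambda\asymp p$. Within each laminar phase, the angle follows an explicit profile. This profile explains why a fixed threshold gives only a short warning, and it yields a forecast over almost the whole phase with logarithmic error. The same mechanism operates in types II and III, under the stated reinjection conditions.

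Several limitations remain. The results are asymptotic and concern noise-free dynamics. We have not verified nondegeneracy or $b\ne0$ for L63; doing so is a finite computation on its marginal cycle. The type-II bound is useful only when $p_H$ is small. For crises and on-off intermittency we obtain only obstructions, and angles between other pairs of CLVs may still be informative there. Finally, the Kuramoto–Sivashinsky equation has additional neutral directions generated by symmetries, and treating it would require a reduction that we have not carried out.
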